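\documentclass[twoside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\renewcommand\thethm{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
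\newcommand{\lra}{\longrightarrow}

\title[Maximal modifications of K3 cones]{Maximal modifications, complete intersections and cones over K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The completed cone over a K3 surface of Picard rank one is a factorial Gorenstein threefold with an isolated singularity. It is shown to have a maximal modifying module if and only if it is a complete intersection. In genus at most five, all modifying modules are free. In every genus from six on, there are modifying modules with arbitrarily many summands, and none is maximal.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}\label{section1}

The maximal modifying modules of Iyama and Wemyss \cite{IW} are a homological counterpart of minimal models. Over a Gorenstein threefold they have a rich theory. Their endomorphism rings are derived equivalent, they can be mutated, and every modifying module is a direct summand of one of them. All of this presupposes that one maximal modifying module is available. That is the case when the ring has a non-commutative crepant resolution, and for compound Du Val singularities (see \cite{IW,IW2}), but the theory does not provide such a module in general.

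For a Gorenstein isolated singularity of dimension three, this leaves two questions.
\begin{enumerate}
\item Is there always a maximal modifying module?
\item Is there one at least when the ring is factorial?
\end{enumerate}
Evidence for a positive answer to the second question comes from Dao's theorem \cite{Dao}: if the ring is a factorial hypersurface, then all modifying modules are free. We will answer both questions in the negative, and we will determine, in a classical series of factorial singularities, exactly where existence stops.

Let $R$ be a complete local normal Gorenstein domain. For an $R$-module $M$, let $\add(M)$ be the category of summands of the modules $M^j$, and let $\#(M)$ be the number of isomorphism classes of indecomposable objects in it.

\begin{Def}[\cite{IW}]
A finitely generated reflexive $R$-module $M$ is \emph{modifying} if $\End_R(M)$ is a maximal Cohen--Macaulay $R$-module. It is \emph{maximal modifying} if, in addition, $M\oplus N$ is modifying only for $N\in\add(M)$.
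\end{Def}

Let $X$ be a complex K3 surface whose Picard group is generated by an ample class $H$. Its \emph{genus} $g\geq 2$ is given by $H^2=2g-2$; every genus occurs. The \emph{completed cone} over $X$ is
$$R=\prod_{t\geq 0}H^0(X,\cO(tH)).$$
This is a factorial Gorenstein isolated singularity of dimension three.
\medskip

\emph{Existence of maximal modifications -- Questions (1) and (2).}

\begin{thm}\label{main}
Let $R$ be the completed cone over a K3 surface of Picard rank one and genus $g$. The following statements are equivalent:
\begin{enumerate}[leftmargin=0.8cm]
\item $R$ has a maximal modifying module.
\item The numbers $\#(M)$, for $M$ a modifying $R$-module, are bounded.
\item Every modifying $R$-module is free.
\item $R$ is a complete intersection.
\item $g\leq 5$.
\end{enumerate}
\end{thm}

\emph{Vector bundles and rigid objects.}

The modules that violate $(2)$ come from vector bundles on $X$.

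\begin{thm}\label{bundles}
Let $X$ be a K3 surface of Picard rank one and genus $g\geq 6$. There are vector bundles $E_1,E_2,\dots$ on $X$, of strictly increasing ranks, such that
$$\Ext^1_X(E_i,E_j(t))=0\quad\text{for all } i,j\geq 1 \text{ and all } t\in\ZZ.$$
Moreover, $\End_X(E_i)=\CC$ and $\Hom_X(E_i,E_j(t))=0$ for $t<0$.
\end{thm}

The stable category of maximal Cohen--Macaulay $R$-modules is Hom-finite and $2$-Calabi--Yau, by Auslander--Reiten duality. In these terms Theorem \ref{main} reads as follows.

\begin{cor}\label{stable}
For $g\leq 5$ this stable category has no non-zero rigid object. For $g\geq 6$ it has no maximal rigid object.
\end{cor}

\emph{Relation to earlier work:}
In dimension two every reflexive module is modifying, so a maximal one exists only in finite Cohen--Macaulay type. For isolated singularities of dimension three, modifying modules are rigid, and families of modules no longer give an obstruction. The rings considered here are log canonical but not rational; rational singularities are not addressed.

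The implication $(1)\Rightarrow(2)$ is due to Iyama and Wemyss \cite[Section 4]{IW}. We recall its proof in the form used by Chen and Koenig for ortho-symmetric modules \cite[Lemma 4.1 and Theorem 4.3]{CK}, which needs only that vanishing of $\Ext^1$ is a symmetric relation.

The proof of Theorem \ref{bundles} relies on Mukai's two-dimensional moduli spaces \cite{Mukai}. Its vanishing step is of the same kind as Mumford's proof of Kodaira vanishing from Bogomolov's inequality, and as the wall-crossing arguments used by Feyzbakhsh \cite{Fey} to restrict stable bundles to curves.

For $g\leq 3$, statement $(3)$ is a case of Dao's theorem, whose proof uses Hochster's theta invariant. For $g=4$ we use a corrected version of that invariant in codimension two. For $g=5$ we use the Clifford algebra of a net of quadrics.
\medskip

The article is \emph{organised} as follows. Section \ref{section2} translates modifying modules into vector bundles and bounds their number of summands by that of a maximal one. Section \ref{section3} treats genus at least six and proves Theorem \ref{bundles}. Section \ref{section4} treats genus at most five and completes the proofs of Theorem \ref{main} and Corollary \ref{stable}.

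\section{Preliminaries}\label{section2}

The ground field is $\CC$ and all modules are finitely generated. We abbreviate maximal Cohen--Macaulay to CM. The dimensions of $\Hom$ and $\Ext^i$ are written $\hom$ and $\ext^i$.

\subsection{Bundles on the punctured spectrum.}

In this subsection and the next, $(R,\fm)$ is any complete Gorenstein isolated singularity of dimension three, and $U=\Spec R\setminus\{\fm\}$. Restriction to $U$ is an equivalence from reflexive modules to vector bundles on $U$. For reflexive $M$ and $N$,
$$\Ext^1_U(M,N)\simeq H^2_\fm(\Hom_R(M,N)).$$
Since $\Hom_R(M,N)$ has depth at least two, it is CM exactly when this group vanishes. If $N$ is CM, then it has depth three, and hence $\Ext^1_U(M,N)\simeq\Ext^1_R(M,N)$.

The $R$-dual of $\Hom_R(M,N)$ is $\Hom_R(N,M)$, and duals of CM modules are CM. Therefore
\begin{equation}\label{symmetry}
\Ext^1_U(M,N)=0\quad\text{if and only if}\quad\Ext^1_U(N,M)=0.
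\end{equation}

\subsection{Approximations and numbers of summands.}

\begin{Prop}[\cite{IW}]\label{bound}
Let $M$ be maximal modifying and let $N$ be modifying. Then $\#(N)\leq\#(M)$. If $M=R$, then $N$ is free.
\end{Prop}

\begin{proof}
Choose $f:M_0\to N$ with $M_0\in\add(M)$ such that $\Hom_R(M,f)$ is surjective, and let $K$ be its kernel. As $M$ is non-zero and locally free on $U$, the sequence $0\to K\to M_0\to N\to 0$ is exact on $U$. The choice of $f$ gives $\Ext^1_U(M,K)=0$. Thus $\Ext^1_U(K,M)=0$ by \eqref{symmetry}.

Since $\Ext^1_U(N,N)=0$, every map $K\to N$ extends to $M_0$, and so it factors through $f$. Together with $\Ext^1_U(K,M_0)=0$, this gives $\Ext^1_U(K,K)=0$. Hence $M\oplus K$ is modifying, and $K\in\add(M)$.

Put $\Lambda=\End_R(M)$ and $T=\Hom_R(M,N)$. Then
$$0\lra\Hom_R(M,K)\lra\Hom_R(M,M_0)\lra T\lra 0$$
is a projective resolution over $\Lambda$. Applying $\Hom_\Lambda(-,T)$ to its first map gives the surjection $\Hom_R(M_0,N)\to\Hom_R(K,N)$, whose kernel is $\End_R(N)$. So $\Ext^1_\Lambda(T,T)=0$ and $\End_\Lambda(T)\simeq\End_R(N)$. By Bongartz completion, $T$ is a summand of a tilting module. The indecomposable summands of a tilting module give a basis of $K_0(\Lambda)\simeq\ZZ^{\#(M)}$. Thus $\#(N)=\#(T)\leq\#(M)$.

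If $M=R$, then $N=T$ has projective dimension at most one and $\Ext^1_R(N,N)=0$. Nakayama's lemma, applied to a minimal free resolution, shows that $N$ is free.
\end{proof}

\subsection{Cones over K3 surfaces.}\label{cones}

From now on, $X$ is a K3 surface with $\Pic X=\ZZ H$ and $H^2=2n$, so that $g=n+1$. Let $S=\bigoplus_{t\geq0}H^0(X,\cO(t))$, with completion $R$. The complement of the vertex in $\Spec S$ is a $\mathbb G_m$-torsor over $X$. Since $H^1(X,\cO(t))=0$ for all $t$ and $\omega_X\simeq\cO_X$, the ring $R$ is a Gorenstein isolated singularity. The same vanishing shows that a line bundle on the standard resolution of $\Spec R$ is determined by its restriction to the exceptional divisor $X$. As the normal bundle of that divisor generates $\Pic X$, the ring $R$ is factorial.

Every curve on $X$ has degree divisible by $2n$. By \cite{SD}, the ring $S$ therefore has the following form. For $g=2$ and $g=3$ it is a hypersurface. For $g=4$ it is defined by a quadric and a cubic in five variables, and for $g=5$ by three quadrics in six variables. For $g\geq6$ it has embedding codimension $g-2$ and $\binom{g-2}{2}>g-2$ independent quadratic relations. So $R$ is a complete intersection if and only if $g\leq5$.

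\begin{Lem}\label{quadrics}
If $g=4$ or $g=5$, then every quadric containing $X\subset\PP^g$ has rank at least five.
\end{Lem}

\begin{proof}
A quadric of rank at most four contains a linear space of codimension two. The remaining equations of $X$ cut out on it a curve of degree $n$, which is impossible.
\end{proof}

For a vector bundle $E$ on $X$, let $M_E$ be the completion of $\bigoplus_tH^0(X,E(t))$. This is a reflexive $R$-module of the same rank as $E$, and
\begin{equation}\label{dictionary}
\begin{aligned}
\Hom_R(M_E,M_{E'})&=\textstyle\prod_{t\in\ZZ}\Hom_X(E,E'(t)),\\
\Ext^1_U(M_E,M_{E'})&=\textstyle\bigoplus_{t\in\ZZ}\Ext^1_X(E,E'(t)).
\end{aligned}
\end{equation}

\subsection{Mukai vectors and moduli spaces.}

We write the Mukai vector of a sheaf $G$ on $X$ as $v(G)=(r,c,s)$, where $r$ is the rank, $c_1(G)=cH$ and $s=\chi(G)-r$. Its square is
$$v(G)^2=2nc^2-2rs=-\chi(G,G).$$
The slope of a torsion-free sheaf is $c/r$. A slope stable sheaf is simple, so it satisfies $v(G)^2\geq-2$.

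The next result is due to Mukai \cite{Mukai}, and in the twisted form to C\u ald\u araru; see \cite[Chapters 10 and 16]{Huy}. No genericity condition on $H$ is needed, since $X$ has Picard rank one.

\begin{Theo}\label{moduli}
Let $v=(r,c,s)$ be primitive with $r>0$ and $v^2=0$. The moduli space $Y$ of Gieseker semistable sheaves with Mukai vector $v$ is a projective K3 surface. There is a universal sheaf $\cF$ on $X\times Y$, twisted by a Brauer class $\alpha$ on $Y$. With $\pi_X,\pi_Y$ the projections, the functor
$$\Phi={\bf R}\pi_{X*}(\cF\otimes^{\bf L}\pi_Y^*(-)):\ D^b(Y,\alpha^{-1})\lra D^b(X)$$
is an equivalence.
\end{Theo}

\section{Infinite chains of modifying modules in genus at least six}\label{section3}

\subsection{Introduction.}

In this section $n\geq5$. We first choose a slope $\mu$ that stays away from the slopes of all stable sheaves with $v^2=-2$ (Lemma \ref{slope}). The sheaves of slope $\mu$ with primitive isotropic Mukai vector form a K3 surface $Y$. They have no extensions with each other's non-trivial twists (Proposition \ref{family}). They are not rigid, since they move in $Y$, but the equivalence $\Phi$ allows us to replace the points of $Y$ by very positive rigid bundles on $Y$. A version of Serre vanishing (Lemma \ref{Serre}) shows that the vanishing survives this replacement, for all twists at once.

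\subsection{Choice of a slope.}

The numbers $2n-3$ and $2n-1$ are coprime, and their product exceeds $n+4$. So one of them does not divide $n+4$. Call it $q$, and put
$$q=2p+1,\qquad\mu=p/q.$$
Fix an integer $t\geq1$. Define a linear function of $v=(r,c,s)$ by
$$\lambda_t(v)=s-n(2\mu-t)c+n\mu(\mu-t)r.$$
With the integers $a=pr-qc$ and $b=qtr-a$, a direct calculation gives
\begin{equation}\label{lambda}
r\,\lambda_t(v)=-\frac{nab}{q^2}-\frac{v^2}{2}.
\end{equation}
For $r>0$, the slope $c/r$ lies in $[\mu-t,\mu]$ exactly when $a,b\geq0$.

\begin{Lem}\label{slope}
Let $v=(r,c,s)$ be an integral vector with $r>0$, $v^2\geq-2$ and $c/r\in[\mu-t,\mu]$. Then $\lambda_t(v)\leq0$. Equality holds if and only if $v^2=0$ and $c/r\in\{\mu-t,\mu\}$.
\end{Lem}

\begin{proof}
For $v^2\geq0$ this is clear from \eqref{lambda}. Let $v^2=-2$, that is, $rs=nc^2+1$. We have to show $nab>q^2$.

Suppose that $ab=0$. Then $c/r\equiv\mu$ modulo $\ZZ$. Since $r$ and $c$ are coprime, $r=q$ and $c\equiv p$ modulo $q$. So $q$ divides $4(np^2+1)$, which is congruent to $n+4$. This contradicts the choice of $q$. Hence $a,b\geq1$.

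If $tr=1$, then $a+b=q$ and $a\equiv p$ modulo $q$. So $ab=p(p+1)$, and
$$nab\geq5(q^2-1)/4>q^2.$$
If $tr\geq2$, then $a+b\geq2q$, and so $ab\geq2q-1$. As $n\geq(q+1)/2$, we get
$$nab\geq(q+1)(2q-1)/2>q^2.\qedhere$$
\end{proof}

\subsection{A surface of bundles without twisted extensions.}

Let $v$ be the primitive vector of positive rank with slope $\mu$ and $v^2=0$. Take $Y$, $\cF$ and $\Phi$ from Theorem \ref{moduli}. For $y\in Y$, let $F_y$ be the corresponding sheaf on $X$.

\begin{Prop}\label{family}
\begin{enumerate}[leftmargin=0.8cm]
\item Every $F_y$ is a slope stable vector bundle.
\item $\Ext^i_X(F_y,F_z(t))=0$ for all $y,z\in Y$, all $t\geq1$ and $i=1,2$.
\end{enumerate}
\end{Prop}

\begin{proof}
$(1)$ Filter $F_y$ with slope stable factors of slope $\mu$. The values of $\lambda_1$ on the factors add up to $\lambda_1(v)=0$. By Lemma \ref{slope}, all factors have isotropic Mukai vectors. These are positive integral multiples of $v$, so there is only one factor.

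The double dual $F_y^{\vee\vee}$ is then slope stable as well. The value of $\lambda_1$ on it is the length of $F_y^{\vee\vee}/F_y$. By Lemma \ref{slope} this length is zero. Thus $F_y$ is locally free.

$(2)$ By Serre duality we must show that $\Hom_X(F_z,F_y(-t))$ and $\Ext^1_X(F_z,F_y(-t))$ vanish. The first group vanishes by stability. Consider an extension
$$0\lra F_y(-t)\lra W\lra F_z\lra0.$$
By \eqref{lambda}, the function $\lambda_t$ vanishes on both end terms, hence on $W$. Refine the Harder--Narasimhan filtration of $W$ to a filtration with slope stable factors. Their slopes lie in $[\mu-t,\mu]$. By Lemma \ref{slope}, each factor has $\lambda_t=0$ and has slope $\mu$ or $\mu-t$.

Comparing ranks and degrees, we find that the first step $W_1$ of the Harder--Narasimhan filtration has slope $\mu$ and the same rank as $F_z$. Since $\lambda_t(W_1)=0$, it follows that $v(W_1)=v$.

The kernel of $W_1\to F_z$ is a subsheaf of $F_y(-t)$. If it were non-zero, it would have slope less than $\mu$, and the image would be a subsheaf of $F_z$ of slope greater than $\mu$. So $W_1\to F_z$ is injective. As the Mukai vectors agree, it is an isomorphism, and the extension splits.
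\end{proof}

\subsection{Serre vanishing with mixed signs.}

\begin{Lem}\label{Serre}
Let $Z=Z_1\times\dots\times Z_m$ be a product of smooth projective varieties, and let $L_i$ be ample on $Z_i$. For every vector bundle $\cW$ on $Z$ there is an integer $k_0$ such that
$$H^j\big(Z,\ \cW\otimes(L_1^{-k_1}\boxtimes L_2^{k_2}\boxtimes\dots\boxtimes L_m^{k_m})\big)=0$$
whenever $j\neq\dim Z_1$ and $k_1,\dots,k_m\geq k_0$.
\end{Lem}

\begin{proof}
If $\cW$ is a finite direct sum of powers of $L_1\boxtimes\dots\boxtimes L_m$, this follows from the K\"unneth formula, Serre vanishing and Serre duality. In general, there are exact sequences
$$\cdots\lra P_1\lra P_0\lra\cW\lra0\quad\text{and}\quad 0\lra\cW\lra Q^0\lra Q^1\lra\cdots$$
with all $P_i$ and $Q^i$ of that form; the second is the dual of a resolution of $\cW^\vee$. Choose $k_0$ that works for all $P_i$ and $Q^i$ with $i\leq\dim Z$. Dimension shifting along the first sequence gives the vanishing for $j>\dim Z_1$, and along the second for $j<\dim Z_1$.
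\end{proof}

\subsection{Proof of Theorem \ref{bundles}.}

By Proposition \ref{family}(1), the twisted sheaf $\cF$ is locally free. The inverse of $\Phi$ is its right adjoint ${\bf R}\pi_{Y*}(\cF^\vee\otimes\pi_X^*(-))[2]$. For large $m$ it sends $\cO_X(m)$ to $B[2]$, where $B$ is an $\alpha^{-1}$-twisted vector bundle. Fix one such $B$. Then
$$\End_Y(B)=\CC\quad\text{and}\quad\Ext^1_Y(B,B)=0.$$
The tensor product $\cV=\cF\otimes\pi_Y^*B$ is an untwisted vector bundle. Let $L$ be ample on $Y$, and put
$$G_k=\Phi(B\otimes L^k)={\bf R}\pi_{X*}(\cV\otimes\pi_Y^*L^k).$$
For large $k$, this is a vector bundle whose rank grows strictly with $k$. Since $\Phi$ is an equivalence, $\End_X(G_k)=\CC$ and
$$\Ext^1_X(G_k,G_l)=H^1(Y,B^\vee\otimes B\otimes L^{l-k}).$$
This group vanishes when $l=k$ and when $|l-k|$ is large.
\smallskip

\emph{Claim.} There is an integer $k_0$ such that $\Ext^i_X(G_k,G_l(t))=0$ for all $i\neq0$, all $t\geq1$ and all $k,l\geq k_0$.
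\smallskip

Since $\omega_Y$ is trivial, Grothendieck duality gives $G_k^\vee={\bf R}\pi_{X*}(\cV^\vee\otimes\pi_Y^*L^{-k})[2]$. Let $\cV_1$ and $\cV_2$ be the two pull-backs of $\cV$ to $Y\times Y\times X$, and let $\cW=\cV_1^\vee\otimes\cV_2$. Base change and the projection formula give
\begin{equation}\label{triple}
\Ext^i_X(G_k,G_l(t))=H^{i+2}\big(Y\times Y\times X,\ \cW\otimes(L^{-k}\boxtimes L^l\boxtimes\cO(t))\big).
\end{equation}
By Lemma \ref{Serre}, there is an integer $t_0$ such that this vanishes for $i\neq0$ and $k,l,t\geq t_0$.

It remains to treat the finitely many $t$ with $1\leq t<t_0$. The restriction of $\cW$ to $\{(y,z)\}\times X$ is a direct sum of copies of $F_y^\vee\otimes F_z$. By Proposition \ref{family}(2), the derived direct image of $\cW\otimes\cO(t)$ on $Y\times Y$ is a vector bundle $\cW_t$ in degree zero. So \eqref{triple} equals $H^{i+2}(Y\times Y,\cW_t\otimes(L^{-k}\boxtimes L^l))$. Applying Lemma \ref{Serre} to each $\cW_t$ proves the claim.
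\smallskip

By Serre duality, the claim also gives $\Ext^i_X(G_k,G_l(t))=0$ for $i\neq2$, $t\leq-1$ and $k,l\geq k_0$. Hence, for sufficiently large $d$, the bundles $E_i=G_{id}$ have all the required properties. \qed

\section{Rigid modules in genus at most five}\label{section4}

\subsection{Introduction.}

The remaining part of Theorem \ref{main} rests on the following statement.

\begin{Prop}\label{free}
Let $g\leq5$. Every CM $R$-module $M$ with $\Ext^1_R(M,M)=0$ is free.
\end{Prop}

By \cite[Proposition 6.1]{KMV}, an $R$-module without self-extensions is the completion of a graded $S$-module. We use this for $M$ throughout. The proof compares two evaluations of an Euler characteristic: rigidity gives a strict inequality, and the assumption on $\Pic X$ contradicts it. For $g\leq4$ the Euler characteristic is taken on a projective line, and for $g=5$ on a double plane.

\subsection{A theta invariant in codimension two.}

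Let $g\leq4$. Write $R=P/(f_1,f_2)$ with $P=\CC[[x_1,\dots,x_5]]$. For $g\leq3$ we take $f_1=x_5$. For $g=4$ we take for $f_1$ the quadric, which is non-degenerate by Lemma \ref{quadrics}, and for $f_2$ the cubic. Let $w=f_1T_1+f_2T_2$, a section of $\cO(1)$ on $\PP^1_P$.

We use the description of the singularity category $D_{\rm sg}(R)$ due to Orlov and to Burke and Walker \cite{BW1,BW2}. It is triangle equivalent to the homotopy category of matrix factorisations of $w$ on $\PP^1_P$. Any two objects $N,N'$ have a Hom-complex $C$ of coherent sheaves on $\PP^1_P$, with $C[2]\simeq C(1)$, and $\Hom(N,N'[j])$ is the $j$-th hypercohomology group of $C$. The stalk of $C$ at a point is the Hom-complex of the corresponding matrix factorisations over the local ring. We denote the cohomology sheaves of $C$ by $\cE^j(N,N')$.

Since $R$ is an isolated singularity, the hypersurface $w=0$ is regular away from the closed fibre $\PP^1_\CC$. So the sheaves $\cE^j$ are supported on that fibre. For a coherent sheaf $\cE$ with such support, let $\rk\cE$ be its length at the generic point $\eta$ of $\PP^1_\CC$. Then $\chi(\cE(1))=\chi(\cE)+\rk\cE$. Define
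$$\theta(N)=\chi\big(\cE^0(M,N)\big)-\chi\big(\cE^1(M,N)\big)+\tfrac12\rk\cE^0(M,N)\ \in\ \tfrac12\ZZ.$$

\begin{Lem}\label{additive}
The function $\theta$ is additive on triangles in $D_{\rm sg}(R)$.
\end{Lem}

\begin{proof}
Let $N'\to N\to N''\stackrel{\delta}{\to}N'[1]$ be a triangle. In the long exact sequence of cohomology sheaves, let $\cK^j$ be the image of $\cE^j(M,N'')\to\cE^{j+1}(M,N')$. Then $\cK^1\simeq\cK^{-1}(1)$, and therefore
\begin{align*}
\theta(N')-\theta(N)+\theta(N'')&=\chi(\cK^{-1})-\chi(\cK^1)+\tfrac12(\rk\cK^{-1}+\rk\cK^0)\\
&=\tfrac12(\rk\cK^0-\rk\cK^1).
\end{align*}

\emph{Claim.} $\rk\cK^0=\rk\cK^1$.

Let $\Omega$ be an algebraic closure of the residue field $\CC(u)$ of $\eta$, where $u=T_2/T_1$. The flat extension from the local ring at $\eta$ to $\Omega[[x_1,\dots,x_5]]$ preserves lengths. So both ranks can be computed with matrix factorisations of $f_1+uf_2$ over this ring. For $g\leq3$ all of these are contractible, and both ranks are zero.

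For $g=4$, a change of coordinates turns $f_1+uf_2$ into $x_1^2+\dots+x_5^2$. By Kn\"orrer periodicity \cite{Kn}, its matrix factorisations form the same category as those of $x_1^2$, namely finite-dimensional $\Omega$-vector spaces. There the shift functor is isomorphic to the identity. Hence $\delta$ and $\delta[1]$ are isomorphic as morphisms, and the claim follows.
\end{proof}

\begin{Lem}\label{thetazero}
The function $\theta$ vanishes on the completion of every graded $S$-module.
\end{Lem}

\begin{proof}
It vanishes on modules of finite projective dimension, in particular on the quotient of $R$ by a system of parameters. By Lemma \ref{additive}, it vanishes on $R/\fm$ and so on all modules of finite length. Thus $\theta$ induces a homomorphism $K_0(X)\to\frac12\ZZ$.

The group $K_0(X)$ is generated by line bundles and points. Every line bundle is some $\cO(t)$, on which $\theta$ is zero. The group of zero-cycles of degree zero modulo rational equivalence is divisible, being generated by images of Jacobians. So $\theta$ has the same value on all points. The class $(1-[\cO(-1)])^2$ is represented by a zero-cycle of degree $2n$, and $\theta$ vanishes on it. Hence that value is zero.
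\end{proof}

\begin{proof}[Proof of Proposition \ref{free} for $g\leq4$]
Put $\cE^j=\cE^j(M,M)$. These sheaves have support of dimension at most one, so there is an exact sequence
$$0\lra H^1(\cE^0)\lra\Ext^1_R(M,M)\lra H^0(\cE^1)\lra0.$$
Both outer terms vanish. By Lemma \ref{thetazero},
$$0=\theta(M)=\dim H^0(\cE^0)+\dim H^1(\cE^1)+\tfrac12\rk\cE^0.$$
Thus $H^0(\cE^0)=0$, and the unit of the sheaf of rings $\bigoplus_j\cE^j$ is zero. So all $\cE^j$ vanish, and $M=0$ in $D_{\rm sg}(R)$. Being CM, the module $M$ is free.
\end{proof}

\subsection{Nets of quadrics.}

Let $g=5$. The Koszul dual $S^!$ of $S$ is the graded Clifford algebra of the net of quadrics. It is finite over a central polynomial ring in three variables of degree two. Let $\mathcal A$ be the category of graded $S^!$-modules modulo those of finite length, and let $\Theta$ be the degree shift on $\mathcal A$. We need two known facts.

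First, Koszul duality gives a duality from the stable category of graded CM $S$-modules to $D^b(\mathcal A)$ (see \cite{BEH} and \cite[Section 3]{SV}). It turns the functor $(1)[-1]$ into $\Theta$. So if $M$ corresponds to $E\in D^b(\mathcal A)$, then
\begin{equation}\label{BGG}
\Ext^1_R(M,M)\simeq\bigoplus_{t\in\ZZ}\Hom(E,\Theta^tE[1-t]).
\end{equation}

Secondly, $\mathcal A$ is the category of coherent modules over the sheaf of even Clifford algebras on $\PP^2$, with $\Theta^2\simeq-\otimes\cO(1)$, and $D^b(\mathcal A)\simeq D^b(X)$. If all quadrics of the net have corank at most one, this sheaf of algebras is the direct image of an Azumaya algebra on the double plane branched along the discriminant sextic. For these statements see \cite[Sections 3 and 5]{Kuz}.

By Lemma \ref{quadrics}, the corank condition holds. At a singular point of the sextic, the vertex of the corresponding quadric would lie on $X$ and be a singular point of $X$. So the sextic is smooth, and $\mathcal A$ is the category of twisted coherent sheaves on a K3 surface. In particular, $\Ext^i(G,G')$ is dual to $\Ext^{2-i}(G',G)$ for $G,G'\in\mathcal A$.

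\begin{Lem}\label{convex}
Every $G\in\mathcal A$ satisfies $\chi(G,\Theta G)\geq\chi(G,G)$.
\end{Lem}

\begin{proof}
Let $V$ be the numerical Grothendieck group of $\mathcal A$, tensored with $\mathbb Q$. It has dimension three, since $D^b(\mathcal A)\simeq D^b(X)$ and $X$ has Picard rank one. The operator $\Theta^2$ is tensor product with an ample line bundle. So it acts on $V$ as $\exp(\nu)$, where $\nu^3=0$ and the image of $\nu^2$ is spanned by the class of a point. Thus $\nu$ has a single Jordan block.

As $\Theta$ commutes with $\nu$, it is a polynomial in $\nu$, and hence $\Theta=\pm\exp(\nu/2)$ on $V$. The sign is $+$, because $\Theta$ preserves objects of finite length. So $t\mapsto\chi(G,\Theta^tG)$ is a polynomial of degree at most two. It is even, since $\chi$ is symmetric and $\Theta$-invariant. Riemann--Roch, applied for even $t$, shows that the coefficient of $t^2$ is non-negative.
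\end{proof}

\begin{proof}[Proof of Proposition \ref{free} for $g=5$]
Suppose that $M$ is not free, so that $E\neq0$. Let $H^i(E)\in\mathcal A$ be the cohomology objects of $E$, and put
$$G=\bigoplus_i\Theta^{-i}H^i(E)\neq0.$$
For each $t$ there is the usual spectral sequence
$$\bigoplus_i\Ext^j\big(H^i(E),\Theta^tH^{i+l}(E)\big)\ \Longrightarrow\ \Hom(E,\Theta^tE[j+l]).$$
Taking the sum over all $t$ and writing $m=l+t$, we obtain
$$E_2^{j,m}=\Ext^j(G,\Theta^mG)\ \Longrightarrow\ \bigoplus_t\Hom(E,\Theta^tE[j+m-t]).$$
Only the columns $j=0,1,2$ are non-zero. By \eqref{BGG}, the abutment vanishes in total degree one. Hence $\Ext^1(G,G)=0$, and
$$d_2:\Hom(G,G)\lra\Ext^2(G,\Theta^{-1}G)$$
is surjective. The identity of $G$ is induced by that of $E$, so it lies in the kernel of $d_2$. By Serre duality,
$$\hom(G,\Theta G)=\ext^2(G,\Theta^{-1}G)<\hom(G,G).$$
A general linear form on $\PP^2$ defines a monomorphism $\Theta^{-1}G\to\Theta G$. So
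$$\ext^2(G,\Theta G)=\hom(G,\Theta^{-1}G)\leq\hom(G,\Theta G).$$
Altogether,
$$\chi(G,\Theta G)\leq2\hom(G,\Theta G)<2\hom(G,G)=\chi(G,G).$$
This contradicts Lemma \ref{convex}.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{stable}.}

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence of $(4)$ and $(5)$ was noted in Subsection \ref{cones}. If $(3)$ holds, then $R$ is maximal modifying, which gives $(1)$. By Proposition \ref{bound}, $(1)$ implies $(2)$.

\emph{$(2)$ implies $(5)$:} Let $g\geq6$, and take the bundles $E_i$ of Theorem \ref{bundles}. By \eqref{dictionary}, each $M_{E_i}$ has a local endomorphism ring, and $M_{E_1}\oplus\dots\oplus M_{E_j}$ is modifying for every $j$. Its $j$ summands have different ranks. So $(2)$ fails.

\emph{$(5)$ implies $(3)$:} Suppose that $R\oplus M$ is modifying. Then $M=\Hom_R(R,M)$ is CM and $\Ext^1_R(M,M)=0$. By Proposition \ref{free}, the module $M$ is free. Thus $R$ is maximal modifying, and Proposition \ref{bound} gives $(3)$.
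\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
The first statement is Proposition \ref{free}. The modifying modules with $R$ as a direct summand are exactly the modules $R\oplus M$ with $M$ CM and rigid. So a maximal rigid object $M$ would give a maximal modifying module $R\oplus M$. For $g\geq6$, Theorem \ref{main} excludes this.
\end{proof}

\emph{Remarks on Theorem \ref{main}:}

$(1)$ The bound on the genus is visible in Lemma \ref{slope}. For $t=1$ and the Mukai vector of $\cO_X$, the lemma asks for $n\mu(1-\mu)>1$. This has a solution $\mu$ exactly when $n>4$, that is, when $g\geq6$.

$(2)$ Statement $(3)$ needs the assumption on $\Pic X$. A smooth quartic surface containing a line gives a hypersurface cone over which the ideal of the line is a non-free modifying module.

\end{document}
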